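# A short proof of Lindström's theorem on logarithmic models of little disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindström proved that the Kato–Nakayama realization of the logarithmic Chen–Gibney–Krashen operad is the $S^1$-framed Fulton–MacPherson operad. We give a short proof. After a triangular change of frames, the two operads become the same subsets of the same products of spheres, with the same composition formula. No sequence of blow-ups is used. The argument also constructs the logarithmic compositions, proves the operad axioms and gives the unframed theorem.

## 1. Introduction

Operads are indexed by nonempty finite sets. A pseudo-operad has partial compositions but need not have a unit. We write KN for the Kato–Nakayama realization. All objects below are defined in §2.

**Theorem** (Lindström [L]). *Let $d\ge1$.*

**(A)** *There is an isomorphism of topological pseudo-operads*
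$$\mathrm{KN}(\mathbf{CGK}^{\log}_d)\cong \mathbf{FM}_{2d}\rtimes S^1 .$$
*If virtual morphisms are allowed, $\mathbf{CGK}^{\log}_d$ has a unit, and the isomorphism preserves it.*

**(B)** *There is an isomorphism of topological operads $\mathrm{KN}(\mathbf{CGK}^{\text{V-log}}_d)\cong \mathbf{FM}_{2d}$.*

### Previous work

For $d=1$, the framed model is due to Vaintrob [V] and the unframed one to Dupont, Panzer and Pym [DPP]. Khoroshkin and Lyskov [KL] extended that case to graphical configuration spaces. Boavida de Brito, Horel and Kosanović [BHK] identified the realization of the logarithmic Fulton–MacPherson space of any smooth variety by comparing iterated blow-ups. They obtain a configuration category rather than a strict operad.

For general $d$, the only proof of the theorem that I know is Lindström's. It has three stages.

1. It constructs the logarithmic compositions by decomposing boundary strata as products and pulling back the boundary line bundles case by case.
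2. It identifies the spaces by induction along parallel sequences of complex and real blow-ups. This uses Li's theorem on the order of blow-ups and the transversality of the successive centres.
3. It checks compatibility with composition using maps to spheres, with a separate argument for the circle action. This stage is given in outline.

### What is new

The contribution of this paper is the proof. The log structure has one line bundle $L_I$ for each nonempty set $I$ of inputs. There is also a tautological line $\ell_I$ for each $I$, and
$$\ell_I=\bigotimes_{J\supseteq I}L_J .$$
This relation is classical, and the resulting maps to spheres appear in stage 3 above. We use the fact that it is *unitriangular*: choosing a generator of every $L_I$ is the same as choosing a generator of every $\ell_I$.

These tuples of vectors form an operad $E$ of ordinary varieties, under the single formula (1) below. The logarithmic operad is $E$ modulo complex rescalings. Both sides of (A) are the nonnegative part of $E$ modulo positive rescalings. Stage 1 becomes one cancellation argument, stage 2 becomes the fact that submersions are open, and stage 3 is no longer needed.

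From [L] we take only definitions. The one geometric input is Proposition 1, the classical description of the Fulton–MacPherson variety, which is needed to define the objects. It is proved in the appendix, so the paper is self-contained.

## 2. Definitions

We work over a field, which is $\mathbb C$ whenever topology is involved. Varieties are geometrically integral. All subsets used as indices are nonempty.

### 2.1. Log schemes in terms of frames

As in [L, §2] and [BDPW], a *log scheme* $\mathsf Y$ is a variety $Y$ with a finite family $(L_i,s_i)_{i\in P}$ of line bundles with sections. Products are formed by concatenating the families.

A *morphism* $\mathsf Y\to\mathsf Y'$ consists of a map $f:Y\to Y'$, monomials $m_j$ ($j\in P'$) in variables indexed by $P$, and isomorphisms
$$\phi_j:m_j(L)\to f^*L'_j\qquad\text{with}\qquad \phi_j(m_j(s))=f^*s'_j .$$
In a *virtual morphism*, for those $j$ with $f^*s'_j=0$, the monomial $m_j$ may have negative exponents and the condition on sections is dropped.

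The space $\mathrm{KN}(\mathsf Y)$ consists of the points $y\in Y(\mathbb C)$ together with, for each $i$, a closed real ray in the fibre $L_{i,y}$ that contains $s_i(y)$.

We restate these definitions using frames. This is the standard torsor description of such log structures; compare [TV]. Let $\mathrm{Fr}(\mathsf Y)$ be the $\mathbb G_m^P$-torsor over $Y$ of tuples $e=(e_i)$ of generators of the $L_i$. It carries functions $t_i$ defined by
$$s_i=t_i\,e_i .$$
Via $F(e)_j=\phi_j(m_j(e))$, a morphism is the same thing as a map $F:\mathrm{Fr}(\mathsf Y)\to\mathrm{Fr}(\mathsf Y')$ satisfying
$$F(\lambda e)=m(\lambda)F(e),\qquad t'_j\circ F=m_j(t).$$
The same holds for virtual morphisms, with the above relaxation when $t'_j\circ F=0$. The map $F$ determines $f$, $m$ and $\phi$, so identities between morphisms can be checked on frames. Finally,
$$\mathrm{KN}(\mathsf Y)=\mathrm{Fr}(\mathsf Y)^+/\,\mathbb R_{>0}^P,\qquad 
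\mathrm{Fr}(\mathsf Y)^+=\{e: t_i(e)\in\mathbb R_{\ge0}\text{ for all }i\},$$
and the realization of a morphism, virtual or not, is the map induced by $F$.

### 2.2. The composition formula and the Fulton–MacPherson operad

Let $X=\mathbb A^d$. For $|I|\ge2$, let $V_I=X^I/X$ be the vector space of $I$-tuples modulo translation. If $I\subseteq J$ and $x$ lies in $X^J$ or $V_J$, write $x|_I\in V_I$ for its restriction. For singletons we put $V_{\{i\}}=\mathbb A^1$. Set
$$W(N)=\prod_{I\subseteq N}(V_I\smallsetminus 0).$$

An operadic composition is indexed by a set $N$ with a family of disjoint subsets $B$, called *blocks*. Let $q:N\to A$ collapse each block to a point. A single block gives a partial composition, and blocks covering $N$ give a total composition.

Call $I\subseteq N$ *inner* if it lies in a block, and *saturated* if $I=q^{-1}q(I)$. If $I$ is not inner, precomposition with $q$ gives a linear injection $q^*:V_{q(I)}\to V_I$, which we take to be the identity when $I$ is a singleton.

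An element $w\in\prod_BW(B)$ is a family $(w_I)$ indexed by the inner sets. Define $W(A)\times\prod_BW(B)\to W(N)$ by
$$
(v\circ w)_I=\begin{cases}v_{q(I)}\,w_I& I\text{ inner},\\ q^*v_{q(I)}&\text{otherwise.}\end{cases}\tag{1}
$$
In the first case $q(I)$ is a singleton, so $v_{q(I)}$ is a scalar.

This makes $W$ an operad of varieties with unit $1\in W(\{*\})=\mathbb G_m$. Equivariance and the unit laws are clear, and every composition is a total one with units inserted. For total compositions along $N\xrightarrow{q}A\xrightarrow{p}C$, both bracketings of $u\circ v\circ w$ have $I$-component
$$
\begin{cases}
u_{pq(I)}\,v_{q(I)}\,w_I & |q(I)|=1,\\
u_{pq(I)}\,q^*v_{q(I)} & |q(I)|>1=|pq(I)|,\\
q^*p^*u_{pq(I)} & |pq(I)|>1 .
\end{cases}
$$

Dividing each factor of $W(N)(\mathbb C)$ by $\mathbb R_{>0}$ gives a topological operad of products of spheres,
$$\mathbb S(N)=\prod_{I\subseteq N}S(V_I).$$

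The space $\mathbf{FM}_{2d}(N)\subseteq\prod_{|I|\ge2}S(V_I)$ is the closure of the set of tuples $([x|_I])_I$ with $x\in\mathrm{Conf}_N(\mathbb C^d)$. In [L, §3] the configurations are also required to tend to the origin. This gives the same set, since shrinking $x$ does not change the rays $[x|_I]$. Composition in $\mathbf{FM}_{2d}$ is (1) with the scalars omitted.

In the semidirect product with $S^1$, the circle coordinate of an input rotates the configuration inserted there and multiplies its circle coordinates. Thus, by definition,
$$(\mathbf{FM}_{2d}\rtimes S^1)(N)=\mathbf{FM}_{2d}(N)\times(S^1)^N\subseteq\mathbb S(N),$$
with composition (1).

### 2.3. Lindström's operads

For $|N|\ge2$, the Fulton–MacPherson variety $X[N]$ is the closure of $\mathrm{Conf}_N(X)$ in $X^N\times\prod_{|I|\ge2}\mathbb P(V_I)$. Write its points as $(x,(\ell_I))$, and regard the lines $\ell_I\subseteq V_I$ as line bundles. The Chen–Gibney–Krashen variety $T_N$ is the fibre over $x=0$. For $|N|=1$ it is a point. Call $I\subseteq N$ *essential* if $1<|I|<|N|$.

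**Proposition 1** ([FM], [CGK]; see the appendix).

(a) *$X[N]$ is the subscheme defined by $x|_I\in\ell_I$ and $\ell_J|_I\subseteq\ell_I$ for $I\subseteq J$.*

(b) *$X[N]$ is smooth. It has effective boundary divisors $D_I$, for $|I|\geq 2$, such that the section $x|_I$ of $\ell_I$ has divisor $\sum_{J\supseteq I}D_J$.*

(c) *$T_N$ is a smooth variety contained in $D_N$. The $D_I$ with $I$ essential cut out smooth divisors on $T_N$ that meet transversally.*

For $|I|\ge2$, let $L_I=\mathcal O(D_I)$, with its canonical section $s_I$. For singletons put
$$\ell_{\{i\}}=\mathcal O,\qquad L_{\{i\}}=\bigotimes_{J\supsetneq\{i\}}L_J^{-1},\qquad s_{\{i\}}=0.$$
For every $I$ we then have an identification
$$\bigotimes_{J\supseteq I}L_J=\ell_I.\tag{2}$$
For $|I|\ge2$ it is the unique isomorphism taking $\bigotimes_{J\supseteq I}s_J$ to $x|_I$, which exists by (b).

The log scheme $\mathsf T_N=\mathbf{CGK}^{\log}_d(N)$ is $T_N$ with the restrictions of all the $(L_I,s_I)$. On $T_N$, the section $s_I$ is identically zero exactly when $I$ is not essential. Bijections act by relabelling.

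To describe the compositions, take variables $\lambda_K$ for $K\subseteq A$ and $\mu_J$ for inner $J$. For $J\subseteq N$ put
$$
m_J(\lambda,\mu)=\begin{cases}
\lambda_{q(J)}\,\mu_J & J\text{ a block},\\
\lambda_{q(J)} & J\text{ saturated, not a block},\\
\mu_J & J\text{ inner, not a block},\\
1&\text{otherwise.}
\end{cases}
$$
The saturated sets containing $I$ are the preimages of the sets containing $q(I)$. Hence
$$\prod_{J\supseteq I}m_J(\lambda,\mu)=\prod_{K\supseteq q(I)}\lambda_K\cdot\prod_{J\supseteq I,\ J\text{ inner}}\mu_J.\tag{3}$$

The composition $\mathsf T_A\times\prod_B\mathsf T_B\to\mathsf T_N$ of [L, §5.2] is the morphism specified as follows.

* Its underlying map is (1), applied to lines.
* Its monomials are the $m_J$.
* If $J$ is a singleton, a block or $N$, then $\phi_J$ is normalized so that $\bigotimes_{K\supseteq J}\phi_K$ is, under (2) and (3), the isomorphism of tautological lines given by (1).

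For every other $J$, the section $m_J(s)$ is either $1$ or the section of an essential subset of $A$ or of a block. It is therefore not identically zero, and the condition on sections determines $\phi_J$. The normalizations then determine the remaining $\phi_J$ by descending induction. So there is at most one such morphism. Its existence and the operad axioms are proved below.

The log scheme $\mathsf K_N=\mathbf{CGK}^{\text{V-log}}_d(N)$ is obtained from $\mathsf T_N$ by omitting the singletons. Its compositions [L, §5.4] use the same $\phi_J$, for $|J|\ge2$, with $L_{\{a\}}$ written out as $\bigotimes_{K\supsetneq\{a\}}L_K^{-1}$.

## 3. The proof

Let $E(N)\subseteq W(N)$ be the closed subscheme on which $v_J|_I$ is a multiple of $v_I$ whenever $I\subseteq J$ and $|I|\ge2$. Define regular functions $c_{IJ}$ on it by
$$v_J|_I=c_{IJ}(v)\,v_I.$$

**Lemma 2 (change of frames).** *The rule $v_I=\bigotimes_{J\supseteq I}e_J$ is an isomorphism $\mathrm{Fr}(\mathsf T_N)\cong E(N)$, compatible with relabelling. Under it,*
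$$(\lambda v)_I=\Big(\prod_{J\supseteq I}\lambda_J\Big)v_I\tag{4}$$
*and*
$$c_{IJ}=\prod_{K\supseteq I,\ K\not\supseteq J}t_K.\tag{5}$$

*Proof.* By Proposition 1(a), $E(N)$ is the bundle over $T_N$ of generators of the lines $\ell_I$. The rule is inverted by descending induction:
$$e_I=v_I\otimes\bigotimes_{J\supsetneq I}e_J^{-1}.$$
Compatibility with relabelling and (4) are clear.

For (5), work with frames over all of $X[N]$. There (2) gives $x|_I=(\prod_{K\supseteq I}t_K)\,v_I$ for $|I|\geq2$. Substitute this into $(x|_J)|_I=x|_I$, cancel the nonzero function $\prod_{K\supseteq J}t_K$, and then restrict to $T_N$. ∎

**Lemma 3 (composition).** *$E$ is a suboperad of $W$. Lindström's compositions exist, and on frames they are given by (1).*

*Proof.* Let $(v,w)\in E(A)\times\prod_BE(B)$. For $I\subseteq J$ with $|I|\ge2$, formula (1) shows that $(v\circ w)_J|_I$ is a multiple of $(v\circ w)_I$, with factor
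$$
c_{IJ}(v\circ w)=\begin{cases}
c_{IJ}(w)& J\text{ inner},\\
c_{q(I)q(J)}(v)& I\text{ not inner},\\
0& I\text{ inner},\ J\text{ not inner}.
\end{cases}\tag{6}
$$
So $E$ is a suboperad. By (3) and (4),
$$(\lambda v)\circ(\mu w)=m(\lambda,\mu)\,(v\circ w).$$
To obtain a morphism of log schemes, it remains to show that the functions
$$a_I=t_I(v\circ w),\qquad b_I=m_I\big(t(v),t(w)\big)$$
on the variety $E(A)\times\prod_BE(B)$ are equal.

Both vanish if $I$ is a singleton or $N$. Let $I$ be essential, and assume equality for all larger sets. Let $J$ be the block strictly containing $I$ if there is one, and let $J=N$ otherwise. We claim that
$$\prod_{K\supseteq I,\ K\not\supseteq J}a_K\;=\;c_{IJ}(v\circ w)\;=\prod_{K\supseteq I,\ K\not\supseteq J}b_K.\tag{7}$$
The first equality is (5). The second follows by comparing with (6):

* If $I$ lies strictly inside a block, no $K$ in the product is saturated. The product is $\prod_{I\subseteq K\subsetneq J}t_K(w)=c_{IJ}(w)$.
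* If $I$ is not inner, no $K$ is inner. The product is $\prod_{q(I)\subseteq K'\subsetneq A}t_{K'}(v)=c_{q(I)A}(v)$.
* If $I$ is a block, the product contains $b_I=0$.

Each $K\ne I$ in (7) is neither a singleton, a block nor $N$. So $b_K$ is not identically zero, and $a_K=b_K$ by induction. Cancelling these factors gives $a_I=b_I$.

Thus (1) defines a morphism of log schemes with the required underlying map and monomials. Since $v_J=\bigotimes_{K\supseteq J}e_K$, the isomorphism $\bigotimes_{K\supseteq J}\phi_K$ is the $J$-component of (1) for every $J$. The normalizations of §2.3 therefore hold, and the morphism is Lindström's. ∎

Identities between morphisms can be checked on frames, so $\mathbf{CGK}_d^{\log}$ inherits the pseudo-operad axioms from $W$. The point $1\in E(\{*\})$ is a virtual morphism from the point, because $t_{\{*\}}=0$, and it is a unit.

**Lemma 4 (the nonnegative part).** *The set $E(N)^+=\mathrm{Fr}(\mathsf T_N)^+$ is the closure in $W(N)(\mathbb C)$ of*
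$$C(N)=\{v:\ v_N|_I\in\mathbb R_{>0}\,v_I\ \text{ for all }|I|\ge2\}.$$

*Proof.* Let $t:E(N)(\mathbb C)\to\mathbb C^r$ have as components the $t_I$ with $I$ essential. The other $t_I$ vanish, so $E(N)^+=t^{-1}(\mathbb R_{\ge0}^r)$.

Clearly $C(N)\subseteq E(N)(\mathbb C)$. By (5), $c_{IN}=\prod_{I\subseteq K\subsetneq N}t_K$. By descending induction, all the $c_{IN}$ are positive if and only if $t_I$ is positive for every essential $I$. Hence $C(N)=t^{-1}(\mathbb R_{>0}^r)$.

The map $t$ is a submersion. Indeed, at any point, the components that vanish have independent differentials by Proposition 1(c), and each nonvanishing component $t_I$ can be varied alone by rescaling $e_I$. So $t$ is open, and taking preimages under $t$ commutes with closure. Since $E(N)$ is closed in $W(N)$, the lemma follows. ∎

**Proof of (A).** The action (4) is unitriangular. Dividing by positive rescalings of the $e_I$ is therefore the same as dividing by positive rescalings of the $v_I$. In polar coordinates $W(N)(\mathbb C)=\mathbb S(N)\times\prod_I\mathbb R_{>0}$, so $\mathrm{KN}(\mathsf T_N)$ is the image of $E(N)^+$ in $\mathbb S(N)$, with the subspace topology. By Lemma 4, this is the closure of the image of $C(N)$.

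For $|N|\geq2$, a point of $C(N)$ consists of a configuration $v_N$ of distinct points modulo translation, positive multiples of its restrictions, and arbitrary nonzero scalars $v_{\{i\}}$. For $|N|=1$ we have $C(N)=\mathbb C^\times$. By the definition of $\mathbf{FM}_{2d}(N)$, we conclude that
$$\mathrm{KN}(\mathsf T_N)=\mathbf{FM}_{2d}(N)\times(S^1)^N\qquad\text{as subspaces of }\mathbb S(N).\tag{8}$$
On both sides, bijections act by relabelling and the unit is $1$. Composition is (1) on the left by Lemma 3, and on the right by definition. ∎

**Proof of (B).** Extend a frame of $\mathsf K_N$ to a frame of $\mathsf T_N$ by setting $e_{\{i\}}=\bigotimes_{J\supsetneq\{i\}}e_J^{-1}$. This identifies $\mathrm{Fr}(\mathsf K_N)$ with
$$E'(N)=\{v\in E(N): v_{\{i\}}=1\text{ for all }i\}.$$
By (1), $E'$ is a suboperad of $E$. Its compositions are given by the $\phi_J$, for $|J|\ge2$, with this substitution for the singleton frames. They are therefore the compositions of $\mathbf{CGK}_d^{\text{V-log}}$. They are virtual morphisms, because negative exponents arise only when $J$ is a block, and then $t_J(v\circ w)=0$.

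Hence $\mathrm{KN}(\mathsf K_N)$ is the part of (8) where all circle coordinates equal $1$, with composition (1). This is the operad $\mathbf{FM}_{2d}$. ∎

## Appendix. Proof of Proposition 1

We use nested-set charts, in the manner of De Concini and Procesi [DP]. In this appendix all subsets have at least two elements. Let $Q$ be the scheme defined by the conditions in (a).

A *tree* $\mathcal T$ is a family of subsets of $N$ that contains $N$ and in which any two members are nested or disjoint. Write $\hat I$ for the smallest member containing $I$, and $K^+$ for the parent of a member $K\ne N$. Let $U_{\mathcal T}\subseteq Q$ be the open set where $\ell_{\hat I}|_I\ne0$ for all $I$.

These open sets cover $Q$. Given a point, start with $N$, and recursively take the children of $K$ to be the maximal subsets on which $\ell_K$ restricts to zero. These are the clusters of coincident points in a generator of $\ell_K$, so they are disjoint proper subsets. For the resulting tree, $\ell_{\hat I}|_I\neq0$, since otherwise $I$ would lie in a child of $\hat I$.

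On $U_{\mathcal T}$ we have $\ell_I=\ell_{\hat I}|_I$. Given this, the conditions in (a) reduce to $x|_N\in\ell_N$ and $\ell_{K^+}|_K\subseteq\ell_K$. So the torus bundle over $U_{\mathcal T}$ of generators $v_K\in\ell_K$, for $K\in\mathcal T$, is an open subscheme of the scheme $Z$ of solutions $(x,(v_K,z_K)_{K\in\mathcal T})$ of
$$x|_N=z_Nv_N,\qquad v_{K^+}|_K=z_Kv_K\quad(K\ne N).$$

Fix $i\in N$, so that $X^N=X\times V_N$ via $(x_i,x|_N)$. The children $K'$ of $K$ are disjoint, so restriction $V_K\to\bigoplus_{K'}V_{K'}$ is surjective. Split these surjections and solve the equations from the smallest members of $\mathcal T$ upwards. This shows that $Z$ is an affine space, with the $z_K$ and the components of $x_i$ among its coordinates. Moreover,
$$x|_I=\Big(\prod_{K\in\mathcal T,\ K\supseteq I}z_K\Big)\,v_{\hat I}|_I,\tag{9}$$
and $v_{\hat I}|_I$ generates $\ell_I$ on our open subscheme.

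Thus $Q$ is smooth, and $\mathrm{Conf}_N(X)$, the locus where all $z_K\ne0$, is dense in it. Hence $Q=X[N]$, which proves (a).

The formula in (b) defines divisors $D_I$ uniquely, by descending induction. By (9), on our chart $D_I$ is $\{z_I=0\}$ if $I\in\mathcal T$ and is empty otherwise. So the $D_I$ are effective, which proves (b).

Finally, $T_N$ is given on the chart by $x_i=0$ and $z_N=0$. So it is smooth and lies in $D_N$, and the other $D_I$ that meet the chart cut out distinct coordinate hyperplanes. The complement of these divisors is dense in $T_N$. It equals $T_N\cap U_{\{N\}}$, an open subset of $\mathbb P(V_N)$, so $T_N$ is geometrically integral. This proves (c). ∎
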